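\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cs}{\mathcal{C}}
\newcommand{\Ds}{\mathcal{D}}
\newcommand{\Gs}{\mathcal{G}}
\newcommand{\Is}{\mathcal{I}}
\newcommand{\Kb}{\mathbf{K}}
\newcommand{\Yb}{\mathbf{Y}}
\newcommand{\SF}{\mathit{SF}}
\newcommand{\eps}{\varepsilon}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\img}[1]{[\![#1]\!]}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Star-free covering without delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

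\begin{document}
\maketitle

\begin{abstract}
Place and Zeitoun proved that covering, and hence separation, is decidable for the star-free closure of every prevariety of group languages with decidable separation. We give a short, self-contained proof of this theorem and of the fixpoint descriptions behind it. The original construction of covers depends on prefix codes of bounded synchronization delay. Ours uses no property of codes beyond unique factorization: membership of the star of the current code in the star-free closure becomes part of the induction hypothesis, and two elementary identities propagate it.
\end{abstract}

\section{Introduction}

\noindent\textbf{Context.}
The separation problem for a class of languages asks, given two regular languages, whether some member of the class contains the first and avoids the second. Covering extends this question to several languages. For the star-free languages, both problems are decidable by Henckell's description of the aperiodic pointlike sets~\cite{Hen88} and Almeida's translation of it into language theory~\cite{Alm99}. Place and Zeitoun~\cite{PZ19,PZ23} extended this result to the \emph{star-free closure} $\SF(\Cs)$, which is obtained from a class $\Cs$ by adding the letters and closing under Boolean operations and concatenation. Their main theorem is the following.

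\begin{theorem}[Place and Zeitoun]\label{thm:main}
If $\Gs$ is a prevariety of group languages whose separation problem is decidable, then $\SF(\Gs)$-covering and $\SF(\Gs)$-separation are decidable.
\end{theorem}

The hypothesis holds for the class of all group languages~\cite{Ash91}, for the languages recognized by Abelian groups, and for the languages that test the length of a word modulo an integer (see~\cite{PZgr}). In the last case, $\SF(\Gs)$ corresponds to first-order logic with modular predicates.

\head{Earlier proofs.}
The algorithms in this area compute a least fixpoint, and the difficulty is to build covers that match it. For the star-free languages, Place and Zeitoun~\cite{PZ16} do this by an induction adapted from Wilke~\cite{Wil99}. The shortest version of that argument known to us is due to van Gool and Steinberg~\cite{GS19}; see also~\cite{CGM22}. These proofs treat blocks of letters as letters of a new alphabet.

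To handle star-free closure, Place and Zeitoun~\cite{PZ19,PZ23} keep the alphabet fixed and work with codes instead. They need the star of every code they meet to lie in $\SF(\Cs)$. This is not automatic: $(aa)^*$ is not star-free. They therefore introduce prefix codes of bounded synchronization delay, check that their constructions preserve this property, and prove that $\SF(\Cs)$ is closed under the star of such codes. Their induction has three parameters and carries a monoid element that acts as a left context. The passage to group classes then uses rating maps whose values are themselves optimal imprints, followed by a pumping argument in finite groups.

\head{Contributions.}
We prove Theorem~\ref{thm:main} from the definitions, together with the descriptions of optimal imprints that~\cite{PZ23} gives for finite classes and for group classes. There are three simplifications.
\begin{itemize}
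\item \emph{No synchronization delay.} We put ``$X^*\in\SF(\Cs)$'' in the induction hypothesis. When a code $X$ is split into two parts $Y$ and $Z$, the induction visits the codes $Z$ and $Z^*Y$, or the mirror image $YZ^*$ of the latter construction. Their stars come for free, since
\[
Z^*=X^*\setminus X^*YX^*\qquad\text{and}\qquad (Z^*Y)^*=\{\eps\}\cup X^*Y.
\]
Neither a closure theorem nor a change of alphabet is needed.
\item \emph{Two parameters and two cases.} Arbitrary codes, unlike prefix codes, are left-right symmetric. We may thus compare both $X^*Y$ and $YX^*$ with $X^+$. This removes the third parameter and the context of~\cite{PZ23}. It also removes the separate case of a single generator that appears in~\cite{GS19}.
\item \emph{A direct passage to groups.} One explicit submonoid yields the optimal imprint on all words, without nested imprints or pumping.
\end{itemize}
The theorems and the fixpoint rules are those of Place and Zeitoun. So are the use of codes over a fixed alphabet, the soundness argument, and the plan of reducing group classes to finite ones. The two-sided alternative and the main induction parameter go back to~\cite{PZ16}, and we use a minimal local subgroup in the base case as in~\cite{GS19}. None of these works is used as a black box. We do not revisit the logical and algebraic characterizations of $\SF(\Cs)$ that~\cite{PZ23} also contains.

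\head{Organization.}
Section~\ref{sec:prelims} collects the definitions. Section~\ref{sec:finite} treats finite input classes and contains the construction of covers. Section~\ref{sec:group} deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelims}

This section recalls the classes and problems under study, and the small part of the framework of~\cite{PZ18} that we use.

\subsection{Classes and star-free closure}

All languages are over one finite alphabet $A$, and $\eps$ is the empty word. A \emph{prevariety} is a nonempty class of regular languages closed under Boolean operations and under the quotients $L\mapsto x^{-1}Ly^{-1}=\{u\mid xuy\in L\}$. It is a \emph{group prevariety} if each of its languages is recognized by a morphism into a finite group. A \emph{$\Cs$-morphism} is a morphism from $A^*$ to a finite monoid that recognizes only languages of $\Cs$.

\begin{fact}\label{fct:morph}
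Any finitely many languages $L_1,\dots,L_n$ of a prevariety $\Cs$ are recognized by a single $\Cs$-morphism $\eta:A^*\to N$. If $\Cs$ is a group prevariety, $N$ may be chosen to be a group.
\end{fact}

\begin{proof}
Identify two words when they belong to the same quotients $x^{-1}L_iy^{-1}$. This is a congruence. As the $L_i$ are regular, they have finitely many quotients, so the congruence has finitely many classes and these belong to $\Cs$. Let $\eta$ be the quotient morphism. If every $L_i$ is recognized by a group whose order divides $p\geq1$, then $\eta(u)^p=1_N$ for all words $u$, so $N$ is a group.
\end{proof}

We write $\SF(\Cs)$ for the smallest class that includes $\Cs$, contains $\{a\}$ for each $a\in A$, and is closed under Boolean operations and concatenation. It contains $\{\eps\}$, the complement of $AA^*$. Given a morphism $\eta:A^*\to N$ into a finite monoid, $\SF(\eta)$ denotes the star-free closure of the class of languages recognized by $\eta$.

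\subsection{Decision problems}

Let $\Ds$ be a class closed under Boolean operations. A language $L_0$ is \emph{$\Ds$-separable} from $L_1$ if some $K\in\Ds$ satisfies $L_0\subseteq K$ and $K\cap L_1=\emptyset$. A \emph{$\Ds$-cover} of $L_0$ is a finite set $\Kb\subseteq\Ds$ whose union includes $L_0$. The pair $(L_0,\{L_1,\dots,L_n\})$ is \emph{$\Ds$-coverable} if $L_0$ has a $\Ds$-cover in which every member is disjoint from at least one of $L_1,\dots,L_n$. The problems \emph{$\Ds$-separation} and \emph{$\Ds$-covering} ask these questions for regular input languages. Since $\Ds$ is closed under union, separation is the case $n=1$ of covering.

\subsection{Rating maps}

Let $R$ be a finite semiring with $r+r=r$ for all $r$. It is ordered by letting $r\leq s$ when $r+s=s$. Sums are least upper bounds, and multiplication is monotone. For $S\subseteq R$, we write $\down S$ for the set of elements lying below some element of $S$. We fix $\omega\geq1$ such that $r^\omega$ is idempotent for all $r\in R$.

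A \emph{rating map} is a monoid morphism $\rho:A^*\to(R,\cdot)$, extended to languages by letting $\rho(K)$ be the sum of the finite set $\{\rho(w)\mid w\in K\}$. Then
\[
\rho(K\cup L)=\rho(K)+\rho(L)\qquad\text{and}\qquad\rho(KL)=\rho(K)\rho(L).
\]
These are the ``nice multiplicative'' rating maps of~\cite{PZ18,PZ23}. The \emph{imprint} of a finite set of languages $\Kb$ is $\Is(\Kb)=\down\{\rho(K)\mid K\in\Kb\}$. If some $\Ds$-cover of $L$ has an imprint included in that of every other, this imprint is the \emph{optimal $\Ds$-imprint on $L$}.

The example to keep in mind comes from a morphism $\alpha:A^*\to M$ into a finite monoid. Take $R=2^M$ with union and setwise product, and $\rho(w)=\{\alpha(w)\}$. Then $\rho(K)=\alpha(K)$, and the order is inclusion.

\begin{lemma}[\cite{PZ18}]\label{lem:reduc}
In this example, suppose that $\alpha$ recognizes $L_0,\dots,L_n$ and that $I$ is the optimal $\Ds$-imprint on $A^*$. Then $(L_0,\{L_1,\dots,L_n\})$ is $\Ds$-coverable if and only if no $P\in I$ meets all of $\alpha(L_0),\dots,\alpha(L_n)$.
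\end{lemma}

\begin{proof}
The pair is coverable if and only if $A^*$ has a $\Ds$-cover in which every member is disjoint from one of $L_0,\dots,L_n$. Indeed, in one direction we add the complement of the union of the cover, and in the other we discard the members disjoint from $L_0$. As $\alpha$ recognizes $L_i$, a language $K$ meets $L_i$ exactly when $\alpha(K)$ meets $\alpha(L_i)$. So a cover of $A^*$ has the required property exactly when no element of its imprint meets all the $\alpha(L_i)$. If this holds for some imprint, it holds for the least one.
\end{proof}

Thus $\Ds$-covering is decidable as soon as the optimal $\Ds$-imprint on $A^*$ can be computed from~$\rho$. From now on, a rating map $\rho$ into a semiring $R$ is fixed.

\section{Covering for finite input classes}\label{sec:finite}

Throughout this section, $\eta:A^*\to N$ is a morphism into a finite monoid. We describe the optimal imprints for $\SF(\eta)$, then prove soundness and completeness of the description in turn.

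\subsection{Characterization}

For $T\subseteq N\times R$ and $g\in N$, let $T(g)=\{r\mid(g,r)\in T\}$. We call $T$ \emph{saturated for $\eta$} if it satisfies three conditions:
\begin{enumerate}
\item \textbf{Submonoid.} $T$ is a submonoid of $N\times R$ and contains $(\eta(a),\rho(a))$ for all $a\in A$.
\item \textbf{Downset.} $\down T(g)=T(g)$ for all $g\in N$.
\item \textbf{$\SF$-closure.} If $(e,r)\in T$ and $e$ is idempotent, then $(e,r^\omega+r^{\omega+1})\in T$.
\end{enumerate}
There is a least saturated set, computable by iterating these rules. We denote it by $T_\eta$.

\begin{theorem}\label{thm:finite}
For every $g\in N$, the optimal $\SF(\eta)$-imprint on $\eta^{-1}(g)$ is $T_\eta(g)$.
\end{theorem}

It follows that $\bigcup_gT_\eta(g)$ is the optimal $\SF(\eta)$-imprint on $A^*$. By Fact~\ref{fct:morph}, the star-free closure of a finite prevariety has the form $\SF(\eta)$, so Lemma~\ref{lem:reduc} gives the next statement.

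\begin{corollary}
The star-free closure of a finite prevariety has decidable covering.
\end{corollary}

Theorem~\ref{thm:finite} is the conjunction of Propositions~\ref{prop:sound} and~\ref{prop:comp} below, the latter applied to $T_\eta$.

\subsection{Soundness}

This half rests on the easy direction of Sch\"utzenberger's theorem~\cite{Sch65}, taken relative to $\eta$. Say that a language $K$ has \emph{threshold} $n$ if
\[
xu^my\in K\iff xu^{m+1}y\in K
\]
for all $m\geq n$ and all words $x,u,y$ such that $\eta(u)$ is idempotent.

\begin{lemma}\label{lem:threshold}
Every language of $\SF(\eta)$ has a threshold.
\end{lemma}

\begin{proof}
Languages recognized by $\eta$ have threshold $1$, and the languages $\{a\}$ have threshold $2$. Boolean operations preserve a common threshold. Suppose that $K_1$ and $K_2$ have threshold $n$, and let $m\geq2n+1$. A factorization $w_1w_2$ of $xu^my$ with $w_i\in K_i$ cuts through at most one of the $m$ copies of $u$. Hence $n$ consecutive copies lie in the same $w_i$, and we may insert another one there. Likewise, in such a factorization of $xu^{m+1}y$, some $w_i$ contains $n+1$ consecutive copies, and we may delete one. So $K_1K_2$ has threshold $2n+1$.
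\end{proof}

\begin{proposition}[Soundness]\label{prop:sound}
If $\Kb$ is an $\SF(\eta)$-cover of $\eta^{-1}(g)$, then $T_\eta(g)\subseteq\Is(\Kb)$.
\end{proposition}

\begin{proof}
Write $u\sim v$ when $\eta(u)=\eta(v)$ and $xuy\in K\Leftrightarrow xvy\in K$ for all $K\in\Kb$ and all words $x,y$. This is a congruence. Let $[u]$ be the class of $u$, and define
\[
T=\{(\eta(u),r)\mid u\in A^*\text{ and }r\leq\rho([u])\}.
\]
We check that $T$ is saturated. The downset condition is clear, and the submonoid condition follows from $u\in[u]$ and $[u][v]\subseteq[uv]$. Suppose that $e=\eta(u)$ is idempotent and $r\leq\rho([u])$. By Lemma~\ref{lem:threshold}, we have $u^m\sim u^{m+1}$ for some positive multiple $m$ of $\omega$. Then $r^\omega=r^m$ and $r^{\omega+1}=r^{m+1}$ both lie below $\rho([u^m])$. Since $\eta(u^m)=e$, we get $(e,r^\omega+r^{\omega+1})\in T$.

Therefore $T_\eta\subseteq T$, and each $r\in T_\eta(g)$ satisfies $r\leq\rho([u])$ for some $u\in\eta^{-1}(g)$. Some $K\in\Kb$ contains $u$, and hence includes $[u]$. This gives $r\leq\rho(K)$.
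\end{proof}

\subsection{Completeness}

We now have to construct covers.

\begin{proposition}[Completeness]\label{prop:comp}
Let $T$ be saturated for $\eta$. For every $g\in N$, the language $\eta^{-1}(g)$ has an $\SF(\eta)$-cover $\Kb$ with $\Is(\Kb)\subseteq T(g)$.
\end{proposition}

Fix $T$. Call a language $K\in\SF(\eta)$ \emph{small} if, for some $g\in N$, we have $K\subseteq\eta^{-1}(g)$ and $(g,\rho(K))\in T$. Call a language \emph{decomposable} if it is a finite union of small languages. The languages $\{\eps\}$ and $\{a\}$ are small. A product of small languages is small, and so is any subset of a small language that lies in $\SF(\eta)$. Consequently, decomposable languages are closed under union and product, and each of them has a finite partition into nonempty small languages.

A \emph{code} is a language $X\subseteq A^+$ such that every word of $X^*$ factors in only one way into words of $X$. The following lemma is the heart of the paper.

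\begin{lemma}\label{lem:star}
Let $X$ be a decomposable code. If $X^*\in\SF(\eta)$, then $X^*$ is decomposable.
\end{lemma}

Proposition~\ref{prop:comp} is the case $X=A$: partition $A^*$ into nonempty small languages and keep those included in $\eta^{-1}(g)$. The proof of Lemma~\ref{lem:star} uses two facts about groups. The first is classical. The second is a version, graded by $N$, of an observation of Henckell (see~\cite{GS19}).

\begin{fact}\label{fct:local}
Every finite monoid $\Sigma$ has an idempotent $x$ such that $x\Sigma x$ is a group.
\end{fact}

\begin{proof}
Choose an idempotent $x$ with $|x\Sigma x|$ minimal. If $y\in x\Sigma x$ is idempotent, then $y\Sigma y\subseteq x\Sigma x$. By minimality these sets are equal, so $x=xy=y$. Hence every element of the monoid $x\Sigma x$ has a positive power equal to its identity $x$.
\end{proof}

\begin{fact}\label{fct:sum}
Let $\Gamma$ be a subsemigroup of $T$ that is a group. For each $g\in N$ with $\Gamma(g)\neq\emptyset$, some element of $T(g)$ lies above all elements of $\Gamma(g)$.
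\end{fact}

\begin{proof}
Let $(e,f)$ be the identity of $\Gamma$. For $h\in\Gamma(e)$ we have $h^\omega=f$ and $fh=h=hf$, so $\SF$-closure gives $(e,f+h)\in T$. Let $p=\prod_{h\in\Gamma(e)}(f+h)$, with the factors in any order. Then $(e,p)\in T$, and expanding the product shows that $h\leq p$ for all $h\in\Gamma(e)$.

Fix $q\in\Gamma(g)$. Then $(g,qp)=(g,q)(e,p)\in T$. For $r\in\Gamma(g)$, the element $(g,q)^{-1}(g,r)$ of $\Gamma$ has the same first component as $(g,q)^{-1}(g,q)$, namely $e$. So $r=qh\leq qp$ for some $h\in\Gamma(e)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:star}]
For a language $K$, let $\img K=\{(\eta(w),\rho(w))\mid w\in K\}$. This is a subset of the finite monoid $N\times R$, and $\img{KL}=\img K\img L$. Let $\Yb$ be a finite partition of $X$ into nonempty small languages. We argue by induction on the pair $(|\img{X^+}|,|\Yb|)$, ordered lexicographically. For every $Y\in\Yb$, both $\img{X^*Y}$ and $\img{YX^*}$ are included in $\img{X^+}$. The two cases depend on whether all these inclusions are equalities.

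\head{Base case: $\img{X^*Y}=\img{X^+}=\img{YX^*}$ for all $Y\in\Yb$.}
This covers the case $X=\emptyset$. The sets $\img{X^kX^*}$ decrease as $k$ grows, so we may fix $k$ with $\img{X^kX^*}=\img{X^{k+1}X^*}$. Let $L=X^kX^*$, which belongs to $\SF(\eta)$. We have
\[
X^*=\bigcup_{0\leq i<k}X^i\ \cup\ \bigcup_{g\in N}\bigl(L\cap\eta^{-1}(g)\bigr),
\]
and each $X^i$ is decomposable. It suffices to show that each nonempty $L\cap\eta^{-1}(g)$ is small.

For $Y\in\Yb$, the hypothesis gives
\[
\img{LY}=\img{X^k}\img{X^*Y}=\img{X^k}\img{X^+}=\img L,
\]
and symmetrically $\img{YL}=\img L$. Call \emph{$\Yb$-product} a language $E=Y_1\cdots Y_n$ with $n\geq0$ and $Y_i\in\Yb$. By the above,
\begin{equation}\label{eq:absorb}
\img{ELE}=\img L\qquad\text{for every $\Yb$-product $E$.}
\end{equation}
A $\Yb$-product $E$ is nonempty and small. It thus has a \emph{value} $(\eta(E),\rho(E))\in T$, where $\eta(E)$ denotes the common image of its words. The values form a submonoid $\Sigma$ of $T$. By Fact~\ref{fct:local}, we may fix a $\Yb$-product $E$ with idempotent value $x$ such that $\Gamma=x\Sigma x$ is a group.

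Let $w\in L\cap\eta^{-1}(g)$. By~\eqref{eq:absorb}, some $w'\in ELE$ satisfies $\eta(w')=g$ and $\rho(w')=\rho(w)$. Since $L\subseteq X^*$, we have $w'\in EFE$ for some $\Yb$-product $F$. The value of $EFE$ lies in $\Gamma$ and has first component $g$. Hence $\rho(w)$ lies below an element of $\Gamma(g)$. Fact~\ref{fct:sum} now provides one element of $T(g)$ above $\rho(w)$ for all such $w$. By the downset condition, $L\cap\eta^{-1}(g)$ is small.

\head{Inductive step: one of the inclusions is strict.}
The hypotheses and the conclusion are left-right symmetric, so assume that $\img{X^*Y}\subsetneq\img{X^+}$ for some $Y\in\Yb$. Let $Z=X\setminus Y$ and $W=Z^*Y$. Every word of $X^*$ has a unique factorization over $X$. The word lies in $Z^*$ when no factor is in $Y$, and in $W^+$ when the last factor is in $Y$. In the latter case, its only factorization over $W$ is obtained by cutting after each factor in $Y$. Thus $Z$ and $W$ are codes, and
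\[
Z^*=X^*\setminus X^*YX^*,\qquad W^+=X^*Y,\qquad X^*=W^*Z^*.
\]
The first two identities show that $Z^*$ and $W^*$ belong to $\SF(\eta)$.

The code $Z$ is partitioned by $\Yb\setminus\{Y\}$, and $\img{Z^+}\subseteq\img{X^+}$. By induction, $Z^*$ is decomposable, and hence so is $W=Z^*Y$. Moreover, $\img{W^+}=\img{X^*Y}\subsetneq\img{X^+}$. By induction again, $W^*$ is decomposable. Therefore $X^*=W^*Z^*$ is decomposable.
\end{proof}

\begin{remark}
The hard direction of Sch\"utzenberger's theorem was not used, and it is a special case. Let $N$ be trivial and let $\rho$ come from a morphism $\alpha:A^*\to M$ into a finite aperiodic monoid. The pairs $(1_N,P)$ with $|P|\leq1$ form a saturated set. So Proposition~\ref{prop:comp} covers $A^*$ by finitely many star-free languages on each of which $\alpha$ is constant.
\end{remark}

\section{Covering for group input classes}\label{sec:group}

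Let $\Gs$ be a group prevariety. A group has a single idempotent, so $\SF$-closure only acts above the identity. This lets us replace saturated sets by subsets of $R$ that do not refer to any particular group. We state the resulting description, derive Theorem~\ref{thm:main}, and finish with the proof of the description.

\subsection{Characterization}

For $S\subseteq R$, let $\gen S$ be the multiplicative submonoid of $R$ generated by $S$ and the elements $\rho(a)$, $a\in A$. For $r\in R$, let $L(S,r)$ be the language of all words $a_1\cdots a_n$ ($n\geq0$, $a_i\in A$) such that
\[
r=s_0\,\rho(a_1)\,s_1\cdots\rho(a_n)\,s_n
\]
for some $s_0,\dots,s_n$ that are possibly empty products of elements of $S$. This language is accepted by an automaton with state set $R$, initial state $1_R$, final state $r$, and transitions $q\xrightarrow{a}q\rho(a)$ for $a\in A$ and $q\xrightarrow{\eps}qs$ for $s\in S$.

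We call $S$ \emph{complete} if it satisfies three conditions:
\begin{enumerate}
\item \textbf{Downset.} $\down S=S$.
\item \textbf{$\SF$-closure.} If $r\in S$, then $r^\omega+r^{\omega+1}\in S$.
\item \textbf{$\Gs$-operation.} If $\{\eps\}$ is not $\Gs$-separable from $L(S,r)$, then $r\in S$.
\end{enumerate}
The language $L(S,r)$ grows with $S$, so these rules are monotone. Iterating them from $\emptyset$ yields, after at most $|R|$ rounds, the least complete set. We denote it by $S_\Gs$.

\begin{theorem}\label{thm:group}
Let $\Gs$ be a group prevariety.
\begin{enumerate}
\item Among the imprints of all $\SF(\Gs)$-covers of all languages $L\in\Gs$ containing $\eps$, the least is~$S_\Gs$.
\item The optimal $\SF(\Gs)$-imprint on $A^*$ is $\down\gen{S_\Gs}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given regular languages $L_0,\dots,L_n$, compute a morphism $\alpha$ into a finite monoid that recognizes them all, and let $\rho$ be the associated rating map. A $\Gs$-separation algorithm makes the $\Gs$-operation effective, so we can compute $S_\Gs$ and then $\down\gen{S_\Gs}$. By Theorem~\ref{thm:group} and Lemma~\ref{lem:reduc}, this set tells whether $(L_0,\{L_1,\dots,L_n\})$ is $\SF(\Gs)$-coverable. Separation is the case $n=1$.
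\end{proof}

\begin{remark}
The first item of Theorem~\ref{thm:group} is the characterization of~\cite[Section~10]{PZ23}, because our complete sets are the ``$\SF$-complete'' sets defined there. That definition adds closure under multiplication, and its $\Gs$-operation is phrased with the rating map $\mu$ given by $\mu(a)=S\rho(a)S\in2^R$. It requires $S$ to include the least of the sets $\mu(H)$ with $\eps\in H\in\Gs$. This least set is their intersection, so it consists of the $r$ such that $\{\eps\}$ is not $\Gs$-separable from $\{w\mid r\in\mu(w)\}$. Considering the word $\eps$ shows that both definitions force $S$ to be a submonoid. For a submonoid $S$ and $r\notin S$, we have $\{w\mid r\in\mu(w)\}=L(S,r)$, so the definitions agree.
\end{remark}

\subsection{Soundness and completeness}

Both directions use the same object. For a morphism $\eta:A^*\to N$ and $S\subseteq R$, let
\[
U_{\eta,S}=\{(\eta(w),r)\mid r\in R\text{ and }w\in L(S,r)\}.
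\]
By the definition of $L(S,r)$, this is the submonoid of $N\times R$ generated by the pairs $(\eta(a),\rho(a))$ for $a\in A$ and $(1_N,s)$ for $s\in S$. Its projection on $R$ is $\gen S$.

\begin{proposition}[Soundness]\label{prop:soundg}
Let $L\in\Gs$ contain $\eps$, and let $\Kb$ be an $\SF(\Gs)$-cover of $L$. Then $S_\Gs\subseteq\Is(\Kb)$. If $L=A^*$, then $\down\gen{S_\Gs}\subseteq\Is(\Kb)$.
\end{proposition}

\begin{proof}
The members of $\Kb$ are built from finitely many languages of $\Gs$. Fact~\ref{fct:morph} gives a $\Gs$-morphism $\eta:A^*\to N$ that recognizes these languages and $L$. Then $\Kb\subseteq\SF(\eta)$ and $\eta^{-1}(1_N)\subseteq L$.

Let $S=T_\eta(1_N)$. The monoid $T_\eta$ contains the generators of $U_{\eta,S}$, so $U_{\eta,S}\subseteq T_\eta$. We claim that $S$ is complete. The first two conditions are inherited from $T_\eta$. Suppose that $\{\eps\}$ is not $\Gs$-separable from $L(S,r)$. The language $\eta^{-1}(1_N)$ belongs to $\Gs$ and contains $\eps$, so it meets $L(S,r)$. Thus $(1_N,r)\in U_{\eta,S}\subseteq T_\eta$, that is, $r\in S$.

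It follows that $S_\Gs\subseteq S$, and Proposition~\ref{prop:sound} gives $S\subseteq\Is(\Kb)$. If $L=A^*$, that proposition gives $T_\eta(g)\subseteq\Is(\Kb)$ for every $g\in N$. Projecting $U_{\eta,S}\subseteq T_\eta$ on $R$ then yields $\gen{S_\Gs}\subseteq\gen S\subseteq\Is(\Kb)$, and imprints are downward closed.
\end{proof}

\begin{proposition}[Completeness]\label{prop:compg}
Let $S$ be complete. Some $L\in\Gs$ containing $\eps$ has an $\SF(\Gs)$-cover with imprint included in $S$, and $A^*$ has one with imprint included in $\down\gen S$.
\end{proposition}

\begin{proof}
For each $r\in R\setminus S$, the $\Gs$-operation provides a language $H_r\in\Gs$ that contains $\eps$ and is disjoint from $L(S,r)$. By Fact~\ref{fct:morph}, a $\Gs$-morphism $\eta:A^*\to G$ into a finite group recognizes all the $H_r$. Let $L=\eta^{-1}(1_G)$. For $r\notin S$, the language $L$ is included in $H_r$, so it is disjoint from $L(S,r)$. Therefore $U_{\eta,S}(1_G)=S$.

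Define $T\subseteq G\times R$ by $T(g)=\down U_{\eta,S}(g)$. It satisfies the downset condition, and also the submonoid condition since multiplication is monotone. The only idempotent of $G$ is $1_G$, and $T(1_G)=\down S=S$, so $T$ inherits $\SF$-closure from $S$. Hence $T$ is saturated for $\eta$.

Proposition~\ref{prop:comp} gives, for each $g\in G$, a cover $\Kb_g\subseteq\SF(\eta)\subseteq\SF(\Gs)$ of $\eta^{-1}(g)$ with $\Is(\Kb_g)\subseteq T(g)\subseteq\down\gen S$. The required covers are $\Kb_{1_G}$ and $\bigcup_g\Kb_g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Proposition~\ref{prop:soundg} shows that $S_\Gs$ and $\down\gen{S_\Gs}$ are included in all the imprints considered in the first and second items, respectively. Proposition~\ref{prop:compg}, applied to $S_\Gs$, shows that both bounds are attained.
\end{proof}

\section{Conclusion}

The construction of optimal covers for star-free closure comes down to Lemma~\ref{lem:star}. Its proof never needs a criterion for the star of a code to belong to the class, because each star it meets is expressed through the previous one. The hypothesis that $\Gs$ consists of group languages is used only in Proposition~\ref{prop:compg}, through the uniqueness of the idempotent. That proposition is therefore the step to revisit for other infinite input classes.

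\end{document}
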